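\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Tri}{\mathcal T}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title{A pathwise proof of large data low regularity scattering for the radial wave equation on the Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of de Suzzoni's theorems on almost sure global existence and scattering for the radial defocusing wave equation on $\R^3$, in their whole range $2\le\alpha<3$. The solution is built deterministically, by integration along characteristics and one energy inequality. The construction uses only the H\"older continuity of the Brownian path that generates the data. It needs no Strichartz estimate, no finite dimensional approximation and no transport of measures.
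\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to prove by elementary means the results of A.-S.~de Suzzoni \cite{dS} on the equation
\begin{equation}\label{nlw}
\partial_t^2f-\Delta f+|f|^\alpha f=0\quad\text{on }\R\times\R^3,\qquad (f,\partial_tf)|_{t=0}=(f_0,f_1),
\end{equation}
where $f$ is real and radial and $2\le\alpha<3$. She showed that for a measure carried by large, rough data, with $f_0\notin L^2$, the solution is almost surely global and scatters.

Her proof moves the equation to the sphere $S^3$ by the Penrose transform, and then adapts Bourgain's invariant measure argument \cite{B94} in the form given by Burq and Tzvetkov \cite{BT08} on the unit ball. A local theory is built on Strichartz estimates, uniformly along a sequence of Galerkin approximations. Liouville's theorem and large deviation bounds control the approximate flows, and a limiting argument transfers this control to the equation.

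We know of no other proof. The later treatments of the problem on the ball \cite{BB,Tz} also rest on truncated Gibbs measures, as does the compactness method of \cite{BTT}. (On the ball, Bourgain and Bulut \cite{BB} reach all $\alpha<4$, which we do not attempt.) The energy method of \cite{BT14} dispenses with invariance, and was combined with the Penrose transform in \cite{dS2} for $\alpha=2$ and other random data. But it requires the free wave to be in $L^6$ in space, and the present data miss $L^6$.

Our strategy is to solve the equation for each datum separately. The function $rf$, where $r=|x|$, solves a one dimensional wave equation. In Penrose coordinates its free part is $B(T+R)-B(T-R)$, with $B$ a periodic Brownian path. Near the origin, the nonlinear term therefore has size about $r^{(1-\alpha)/2}$. This is integrable along characteristics exactly when $\alpha<3$, so the equation can be treated in a weighted sup norm. To get a global bound we smooth $B$ once, at a small scale $\delta$, and subtract from the solution the free wave of the rough remainder. A single multiplier shows that the energy of what is left keeps its initial order of magnitude.

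Several of these ingredients have a history. The conformal method goes back to Penrose; see Christodoulou \cite{Ch}. One dimensional formulations with Brownian data were used together with invariant measures by McKean and Vaninsky \cite{MV}, and by Xu \cite{Xu} for the radial cubic equation. Bringmann \cite{Br22} has a deterministic H\"older theory for exterior equivariant wave maps, where the origin is absent and the nonlinearity is bounded. Splitting the data into a large smooth part and a small rough part is Bourgain's idea \cite{B98}, and we split only once, as Gallagher and Planchon do \cite{GP}. Our multiplier combines the energy with a Morawetz term \cite{Mo}, whose weight is a small power of the distance to the origin, as in \cite{HWY}. For random data, energy and Morawetz estimates were coupled by Dodson, L\"uhrmann and Mendelson \cite{DLM}, and then by Bringmann \cite{Br20}. What we add is that, put together, these ideas give a short deterministic argument covering the data of \cite{dS}.

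\medskip

We now recall the measure and state the results. Let $R\in[0,\pi]$ be the distance to a pole of $S^3$. The functions $e_n=c_0\sin(nR)/\sin R$, with $c_0=1/(\sqrt2\pi)$, satisfy $(1-\Delta_{S^3})e_n=n^2e_n$. Let $h_n,l_n$ be independent standard real Gaussian variables, let $\mu$ be the law of
\[
u_0=\sum_{n\ge1}\frac{h_n-il_n}{n}\,e_n,
\]
and set
\[
d\rho(u)=\exp\Big(-\frac1{\alpha+2}\int_0^\pi(1+\cos R)^{\alpha-2}|\Re u|^{\alpha+2}\sin^2R\,dR\Big)\,d\mu(u).
\]
The measure $\eta$ is the image of $\rho$ under the map $u_0\mapsto(f_0,f_1)$ given by
\begin{equation}\label{data}
f_0=\frac2{1+r^2}\Re u_0,\qquad f_1=-\Big(\frac2{1+r^2}\Big)^2\sqrt{1-\Delta_{S^3}}\,\Im u_0,\qquad R=2\arctan r.
\end{equation}

Write $\jb r=\sqrt{1+r^2}$, and let $L(t)$ be the free wave evolution. We say that $f\in L^2_m$ (resp.\ $H^{-2}_m$) if $\jb r^mf\in L^2$ (resp.\ $H^{-2}$).\footnote{This is the convention of Section 3 of \cite{dS}. Its introduction has the weight $\jb r^{2m}$, which gives a weaker statement.} A solution is a radial function that satisfies Duhamel's formula.

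\begin{theo}\label{th1}
Let $2\le\alpha<3$. For $\eta$-almost every $(f_0,f_1)$:
\begin{itemize}
\item[(i)] equation \eqref{nlw} has a global strong solution, $(f,\partial_tf)\in C(\R;L^2_{-1}\times H^{-2}_{-6})$, and for each $p\in(2\alpha,6)$ it is the only solution in $L^p_{\rm loc}(\R\times\R^3)$;
\item[(ii)] $(f_0,f_1)\in L^p\times W^{-1,p}$ for all $p\in(2,6)$;
\item[(iii)] $f(t)=L(t)(f_0,f_1)+g(t)$, where for every $t$ the first term tends to $0$ as $r\to\infty$, and for all $p\in(2\alpha,6)$ the function $\jb r^{1-4/p}g$ is in $L^p(\R\times\R^3)$, and in $L^p(\R^3)$ at every time;
\item[(iv)] $f_0\notin L^p$ for all $p\notin(2,6)$;
\item[(v)] $f_0(r)=O(r^{-1-\nu})$ as $r\to\infty$, for all $\nu<\frac12$.
\end{itemize}
\end{theo}

\begin{theo}\label{th2}
For $\eta$-almost every $(f_0,f_1)$ there are Cauchy data $f_{\pm\infty}$ such that, for all $\frac32<q\le\infty$ and $\pm t\ge1$,
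\[
\|f(t)-L(t)f_{\pm\infty}\|_{L^q}\le C|t|^{3/q-2}.
\]
\end{theo}

These contain Theorems 1 and 2 of \cite{dS}, where scattering is stated for $\max(\frac32\alpha,4)<q<\frac92$. Their dynamical part comes from the following deterministic statement. Let $C^\nu$ be the space of real $2\pi$-periodic functions that are H\"older continuous of order $\nu$. To a \emph{profile} $B\in C^\nu$ we attach the free wave
\[
z_B(t,r)=\frac{B(2\arctan(t+r))-B(2\arctan(t-r))}{r}.
\]

\begin{theo}\label{th3}
Let $2\le\alpha<3$ and $\frac{\alpha-1}{\alpha+1}<\nu<\frac12$. For every $B\in C^\nu$, equation \eqref{nlw} has a global solution $f$ with the same Cauchy data as $z_B$, such that $(f,\partial_tf)\in C(\R;L^4\times W^{-1,4})$ and
\begin{equation}\label{decay}
|f-z_B|\le\frac{C}{\jb{t+r}\jb{t-r}}.
\end{equation}
Moreover, there are Lipschitz profiles $B_\pm$ such that
\begin{equation}\label{scat}
|f-z_{B+B_\pm}|\le\frac C{(|t|+r)^2}\qquad\text{for }\pm t\ge1.
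\end{equation}
\end{theo}

\paragraph{Plan of the paper.}
Section \ref{s2} reduces the equation to a triangle in the plane and identifies the random profile. Section \ref{s3}, the core of the paper, constructs the solution and proves its uniqueness. Theorem \ref{th1} is proved in Section \ref{s4}, and scattering in Section \ref{s5}. Only textbook facts are used without proof; the works cited above are quoted for credit.

\section{Preliminaries}\label{s2}

\subsection{The Penrose transform for radial waves}

Put $N(w)=|w|^\alpha w$. For $t,r\ge0$ let
\[
D(t,r)=\{(\tau,y):\ \tau>0,\ \ \tau-y<t-r<\tau+y<t+r\},\qquad IS(t,r)=\frac12\iint_{D(t,r)}S .
\]
Thus $I$ is d'Alembert's solution operator for $\partial_t^2-\partial_r^2$ on the half line, with Dirichlet condition. Since $r\Delta f=\partial_r^2(rf)$ for radial $f$, Duhamel's formula for \eqref{nlw} reads, for $t\ge0$,
\begin{equation}\label{duh}
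rf=rL(t)(f_0,f_1)-I\big(rN(f)\big).
\end{equation}

The Penrose coordinates are defined by $T\pm R=2\arctan(t\pm r)$. They send the quadrant $t,r\ge0$ onto the triangle
\[
\Tri=\{T\ge0,\ R\ge0,\ T+R\le\pi\}
\]
deprived of its side $T+R=\pi$. We write throughout
\[
s=\sin R,\qquad\Omega=\cos T+\cos R,
\]
and often use $\min(R,\pi-R)\le\frac\pi2s$. A direct computation gives
\begin{equation}\label{pen}
\Omega=\frac2{\jb{t+r}\jb{t-r}},\qquad s=r\Omega,\qquad dT\,dR=\Omega^2\,dt\,dr.
\end{equation}
As $\arctan$ is odd and increasing, $D(t,r)$ is sent onto $D(T,R)$. If $W(T,R)=rf(t,r)$, then
\[
rN(f)=\Omega^2aN(W),\qquad\text{where}\quad a=\Omega^{\alpha-2}s^{-\alpha}.
\]
So when the free wave is $z_B$, equation \eqref{duh} becomes
\begin{equation}\label{eqW}
W=Z-I\big(aN(W)\big)\quad\text{on }\Tri,\qquad Z=B(T+R)-B(T-R).
\end{equation}
The points $T\pm R$ are at distance $2\min(R,\pi-R)$ modulo $2\pi$. Hence
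\begin{equation}\label{Z}
|Z|\le\pi\|B\|_{C^\nu}\,s^\nu .
\end{equation}

\subsection{Free waves with a H\"older profile}

\begin{lemma}\label{free}
Let $B\in C^\nu$ with $0<\nu<1$. Then $z_B$ solves the free wave equation, and $\partial_tz_B=\operatorname{div}Y$ for a vector field $Y$ such that, locally uniformly in $t$,
\begin{equation}\label{zY}
|z_B|+|Y|\lesssim r^{-1}\min(r,1/r)^\nu .
\end{equation}
Moreover $(z_B,\partial_tz_B)\in C(\R;L^p\times W^{-1,p})$ for $\frac3{1+\nu}<p<\frac3{1-\nu}$.
\end{lemma}

\begin{proof}
Set $A(t,r)=B(T+R)+B(T-R)$ and
\[
Y(t,x)=\frac x{r^3}\int_0^r\big(A(t,r)-A(t,y)\big)\,dy.
\]
If $B$ is smooth, $z_B$ is a smooth free wave and $\operatorname{div}Y=r^{-1}\partial_rA=\partial_tz_B$. Both equations pass to uniform limits of profiles in the sense of distributions, because
\begin{equation}\label{crude}
|z_B|+|Y|\le6\|B\|_{L^\infty}/r.
\end{equation}
Let $t$ stay in a bounded set. Then $s=r\Omega\lesssim\min(r,1/r)$, so \eqref{Z} gives the bound on $z_B$. For $0<y<r$ we have $|\arctan(t\pm r)-\arctan(t\pm y)|\lesssim\min(r,1/y)$. So the integrand of $Y$ is $O(\min(r,1/y)^\nu)$, which gives the bound on $Y$. The right side of \eqref{zY} is in $L^p(\R^3)$ for the stated $p$, and continuity in time follows by dominated convergence.
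\end{proof}

\subsection{The random profile}

Consider the Fourier--Wiener series
\begin{equation}\label{B}
B(\theta)=\frac{c_0}2\sum_{n\ge1}\frac{h_n\sin n\theta-l_n\cos n\theta}{n}.
\end{equation}
Its regularity is classical (see \cite{Ka}); we recall the proof.

\begin{lemma}\label{profile}
Almost surely, $B\in C^\nu$ for all $\nu<\frac12$, and the pair \eqref{data} is the Cauchy data of $z_B$.
\end{lemma}

\begin{proof}
Let $B_j$ be the part of \eqref{B} with $2^j\le n<2^{j+1}$. Each $B_j(\theta)$ is a centered Gaussian variable of variance $O(2^{-j})$, so $\mathbb E\|B_j\|_{L^k}\le C_k2^{-j/2}$ for all finite $k$. By Bernstein's inequalities, $\|B_j\|_{C^\nu}\lesssim2^{j(\nu+1/k)}\|B_j\|_{L^k}$. Taking $\nu+\frac1k<\frac12$, we see that $\sum B_j$ converges in $C^\nu$ almost surely.

The $n$-th term of \eqref{B} contributes
\[
c_0\,(h_n\cos nT+l_n\sin nT)\,\frac{\sin nR}{nr}
\]
to $z_B$. At $t=0$ we have $T=0$, $\partial_tR=0$ and $\partial_tT=2/(1+r^2)=s/r$. So the Cauchy data of this term are the $n$-th terms of \eqref{data}. By \eqref{crude} we may sum in the sense of distributions.
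\end{proof}

Since $\rho\le\mu$, it is enough to prove Theorems \ref{th1} and \ref{th2} with probability one for the data of $z_B$. Note also that $|\Re u_0|\lesssim s^{\nu-1}$ for all $\nu<\frac12$ by \eqref{Z}, and $\alpha+2<6$. So the density of $\rho$ is almost surely positive, and $\eta$ is not zero.

\section{Existence of a solution of the transformed problem for every H\"older profile}\label{s3}

Fix $\alpha$, $\nu$ and $B$ as in Theorem \ref{th3}, and put
\[
\eps=(\alpha+1)\nu-(\alpha-1)\in(0,\tfrac12).
\]
This exponent is chosen so that
\begin{equation}\label{size}
a\,s^{(\alpha+1)\nu}\le2s^{\eps-1}.
\end{equation}
We shall introduce a large parameter $M$ and a small parameter $\delta$. In Sections \ref{ss31} to \ref{ss33}, the constants $C$, $C_1$ and those implied by $\lesssim$ depend only on $\alpha$, $\nu$ and $\|B\|_{C^\nu}$. We write $\Box=\partial_T^2-\partial_R^2$.

\subsection{The truncated problem}\label{ss31}

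\begin{lemma}\label{char}
Let $S$ be continuous on $\Tri\cap\{s>0\}$, with $|S|\le e^{\lambda T}s^{\eps-1}$ for some $\lambda\ge0$. Then $IS\in C^1(\Tri)$, its Cauchy data at $T=0$ vanish, $\Box IS=S$ inside $\Tri$ in the sense of distributions, and
\[
|IS|\le2c(\lambda)e^{\lambda T}s,\qquad\text{where }c(\lambda)\to0\text{ as }\lambda\to\infty.
\]
\end{lemma}

\begin{proof}
Extend $S$ as an odd function of $R$. Then $2IS$ is the integral of $S$ over the whole backward characteristic triangle. If the extension is continuous, the first three claims are classical, and
\[
(\partial_T\pm\partial_R)IS(T,R)=\int_0^TS(T-\sigma,R\pm\sigma)\,d\sigma .
\]
In general, apply this to $\min(1,n|s|)S$. Since $|\sin|^{\eps-1}$ is locally integrable, the right sides converge uniformly as $n\to\infty$. So the three claims and the formula hold for $S$.

Both first derivatives of $IS$ are therefore bounded by $c(\lambda)e^{\lambda T}$, where
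\[
c(\lambda)=\sup_\theta\int_0^\pi e^{-\lambda\sigma}|\sin(\theta+\sigma)|^{\eps-1}\,d\sigma .
\]
This tends to $0$ by H\"older's inequality. Finally, $IS$ vanishes on $R=0$ and on $T=0$, and $\min(R,T)\le\min(R,\pi-R)\le2s$ on $\Tri$.
\end{proof}

For $M>0$, let $[w]=\max(-Ms^\nu,\min(w,Ms^\nu))$.

\begin{proposition}\label{trunc}
For every $M$ there is $V\in C^1(\Tri)$, with $V/s$ bounded, such that $V=-I\big(aN([Z+V])\big)$.
\end{proposition}

\begin{proof}
By \eqref{size},
\[
|aN([w])|\lesssim M^{\alpha+1}s^{\eps-1},\qquad|aN([w])-aN([w'])|\lesssim M^\alpha s^{\eps-1}\,\frac{|w-w'|}{s^\nu}.
\]
Consider the Banach space of continuous functions on $\Tri$ with finite norm $\sup e^{-\lambda T}s^{-\nu}|V|$. By Lemma \ref{char}, the map $V\mapsto-I(aN([Z+V]))$ sends it into itself, with Lipschitz constant at most $CM^\alpha c(\lambda)$. For large $\lambda$ it has a fixed point, and Lemma \ref{char} gives the stated regularity.
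\end{proof}

From now on $W=Z+V$. It remains to find $M$ for which $|W|\le Ms^\nu$.

\subsection{The energy inequality}\label{ss32}

For $0<\delta\le1$ let $B^\flat(\theta)=\delta^{-1}\int_\theta^{\theta+\delta}B$. This is a $C^1$ profile, and
\[
|(B^\flat)'|\lesssim\delta^{\nu-1},\qquad|B-B^\flat|\lesssim\delta^\nu,\qquad\|B^\flat\|_{C^\nu}\le\|B\|_{C^\nu}.
\]
Let $Z^\flat=B^\flat(T+R)-B^\flat(T-R)$ and $Z^\sharp=Z-Z^\flat$. Using \eqref{Z} we get
\begin{equation}\label{split}
|Z^\flat|\lesssim s^\nu,\qquad|\nabla Z^\flat|\lesssim\delta^{\nu-1},\qquad|Z^\sharp|\lesssim\min(\delta,s)^\nu .
\end{equation}
We estimate
\[
U=W-Z^\sharp=V+Z^\flat .
\]
This function is in $C^1(\Tri)$, and $U/s$ is bounded (by a constant which depends on $M$ and $\delta$, and will enter no estimate).

\begin{definition}
Set
\[
K=\frac{U_T^2+U_R^2}2,\qquad j=U_TU_R,\qquad P=\frac{a|U|^{\alpha+2}}{\alpha+2}.
\]
These functions are continuous on $\Tri$, and $|j|\le K$. The \emph{modified energy} is the continuous function on $[0,\pi]$
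\[
E(T)=\int_0^{\pi-T}(2K+2P+s^\eps j)(T,R)\,dR+\int_0^T(K-j)(\sigma,\pi-\sigma)\,d\sigma .
\]
We also set $\widetilde E=\delta^{2-2\nu}E$ and $J(T)=\int_0^{\pi-T}s^{\eps-1}(K+P)\,dR$.
\end{definition}

The first integrand in $E$ is at least $K+P$. The second equals $\frac12(U_T-U_R)^2$; it records the energy that has left through the side $T+R=\pi$. Hence the function $u(R)=U(\min(T,\pi-R),R)$ satisfies $\int_0^\pi u'(R)^2dR\le2E(T)$. It vanishes at $0$ and at $\pi$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{point}
U(T,R)^2\le\pi s\,E(T)\qquad\text{on }\Tri.
\end{equation}

\begin{proposition}\label{energy}
Let $\gamma=\frac{\alpha-2}2\ge0$ and $\kappa=(\alpha+2)(\frac12-\nu)>0$. There is $C_1$, independent of $M$ and $\delta$, with the following properties. First, $\widetilde E(0)\le C_1$. Second, if $|W|\le Ms^\nu$ for $T\le\tau$, then
\begin{equation}\label{ineq}
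E'+\Big(\frac\eps4-C_1\delta^\kappa\widetilde E^\gamma\Big)J\le C_1T^{\eps-1}E+C_1
\end{equation}
in the sense of distributions on $(0,\tau)$.
\end{proposition}

\begin{proof}
At $T=0$, the functions $U$ and $Z^\flat$ have the same Cauchy data. There $K\lesssim\delta^{2\nu-2}$ and $P\lesssim s^{\eps-1}$, by \eqref{split} and \eqref{size}. This proves the first claim.

For $T<\tau$ the truncation is inactive, so
\[
\Box U+aN(U)=G,\qquad G=aN(U)-aN(U+Z^\sharp).
\]
By \eqref{split} and \eqref{size},
\begin{equation}\label{G}
|G|\lesssim a|U|^\alpha\min(\delta,s)^\nu+s^{\eps-1}.
\end{equation}

\emph{The multiplier.} Multiplying the equation by $U_T$ and by $U_R$ gives, inside $\Tri$,
\[
\partial_T(K+P)-\partial_Rj=GU_T+\frac{a_T}aP,\qquad\partial_Tj-\partial_R(K-P)=GU_R+\frac{a_R}aP .
\]
These hold in the sense of distributions, by mollifying $U$, because $U$ is $C^1$ and $\Box U$ is continuous there. Since $\alpha\ge2$ and $\Omega$ decreases in $T$ and in $R$, we have $a_T\le0$ and $a_R/a\le-\alpha\cot R$. Add twice the first identity to $s^\eps$ times the second:
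\begin{multline}\label{local}
\partial_T(2K+2P+s^\eps j)-\partial_R\big(2j+s^\eps(K-P)\big)\\
+s^{\eps-1}\cos R\,\big(\eps K+(\alpha-\eps)P\big)\le4|G|\sqrt K .
\end{multline}
At each point of $\Tri$, either $R\le\frac\pi3$ and $\cos R\ge\frac12$, or $\frac\pi3\le R\le\pi-T$ and $s\ge T/\pi$. In both cases the last term on the left of \eqref{local} is at least
\[
\Big(\frac\eps2s^{\eps-1}-CT^{\eps-1}\Big)(K+P).
\]
The right side of \eqref{local} is at most $\frac\eps4s^{\eps-1}K+Cs^{1-\eps}G^2$.

We integrate \eqref{local} over $0<R<\pi-T$. This is legitimate: the differentiated quantities are continuous on $\Tri$, and the other terms are bounded multiples of $s^{\eps-1}$. There is no boundary term at $R=0$, where $s$ and $U_T$ vanish. At $R=\pi-T$, the boundary term in the derivative of the first integral of $E$ is
\[
2j+s^\eps(K-P)-(2K+2P+s^\eps j)=-(2-s^\eps)(K-j)-(2+s^\eps)P\le-(K-j).
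\]
It compensates the derivative of the second integral. Therefore
\begin{equation}\label{almost}
E'+\frac\eps4J\le CT^{\eps-1}E+C\int_0^{\pi-T}s^{1-\eps}G^2\,dR .
\end{equation}

\emph{The error term.} By \eqref{point},
\[
a^2|U|^{2\alpha}=(\alpha+2)\,a|U|^{\alpha-2}P\lesssim s^{-2-\gamma}E^\gamma P .
\]
With \eqref{G}, this gives
\[
s^{1-\eps}G^2\lesssim\frac{\min(\delta,s)^{2\nu}}{s^{2\eps+\gamma}}\,E^\gamma\,s^{\eps-1}P+s^{\eps-1}.
\]
From the definitions of $\eps$, $\gamma$ and $\kappa$,
\[
2\nu-2\eps-\gamma=\kappa+(2-2\nu)\gamma>0 .
\]
So the fraction is at most $\delta^{\kappa+(2-2\nu)\gamma}$, and
\[
\int_0^{\pi-T}s^{1-\eps}G^2\,dR\lesssim\delta^\kappa\widetilde E^\gamma J+1 .
\]
Inserting this in \eqref{almost} proves \eqref{ineq}.
\end{proof}

\subsection{Removing the truncation}\label{ss33}

\begin{proposition}\label{global}
Equation \eqref{eqW} has a solution $W=Z+V$ on the whole of $\Tri$, where $V\in C^1(\Tri)$ has zero Cauchy data and $|V|\le Cs$.
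\end{proposition}

\begin{proof}
Let $\Lambda=C_1(1+\pi)\exp(C_1\pi^\eps/\eps)$. First choose $\delta$ so small that $C_1\delta^\kappa(2\Lambda)^\gamma\le\eps/4$. By \eqref{point} and \eqref{split}, at any time when $\widetilde E\le2\Lambda$ we have
\[
|W|\le|U|+|Z^\sharp|\le\big(\sqrt{2\pi\Lambda}\,\delta^{\nu-1}+C\big)s^\nu .
\]
The constant in brackets does not depend on $M$, and we choose $M$ equal to it.

We have $\widetilde E(0)\le\Lambda$. Suppose that $\widetilde E$ reaches $2\Lambda$, for the first time at $T=\tau$. On $[0,\tau]$ we have $|W|\le Ms^\nu$, so \eqref{ineq} applies, and its coefficient of $J$ is nonnegative. Thus $\widetilde E'\le C_1T^{\eps-1}\widetilde E+C_1$. Gronwall's lemma gives $\widetilde E(\tau)\le\Lambda$, a contradiction.

Hence $\widetilde E<2\Lambda$ on $[0,\pi]$ and $[W]=W$ on $\Tri$. The function $V$ of Proposition \ref{trunc} thus gives a solution of \eqref{eqW}, and Lemma \ref{char} gives the remaining properties.
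\end{proof}

\subsection{Return to the equation on $\R^3$}

\begin{proof}[Proof of Theorem \ref{th3}, except for \eqref{scat}]
For $t\ge0$ put $g=V/r$ and $f=z_B+g$. Then \eqref{eqW} is Duhamel's formula \eqref{duh}, and $|g|\le Cs/r=C\Omega$, which is \eqref{decay}. For $t\le0$, apply the same construction to the profile $-B(-\theta)$, whose free wave is $z_B(-t,r)$.

Since the Cauchy data of $V$ vanish, $g$ is $C^1$ on $\{r>0\}$. Locally uniformly in $t$ we have $\Omega+|\partial_tT|+|\partial_tR|\lesssim\jb r^{-2}$, so
\[
|g|\lesssim\jb r^{-2},\qquad|\partial_tg|\lesssim r^{-1}\jb r^{-2}.
\]
By dominated convergence, $(g,\partial_tg)\in C(\R;L^4\times L^2)$. We conclude with the Sobolev embedding $L^2\subset W^{-1,4}$ and Lemma \ref{free}, in which $p=4$ is allowed because $\nu>\frac13$.
\end{proof}

\begin{proposition}\label{unique}
Let $p>2\alpha$. Two solutions $f,\tilde f\in L^p_{\rm loc}(\R\times\R^3)$ with the same Cauchy data are equal.
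\end{proposition}

\begin{proof}
By time reversal it suffices to work in a cone $\Gamma=\{t\ge0,\ t+|x|\le b\}$. For fixed $y$, the set of $\tau$ with $(\tau,y)\in D(t,r)$ has length at most $2y$. So for radial $F$ and $m\in\{0,1\}$, H\"older's inequality for the measure $y^2dy\,d\tau$ gives, on $\Gamma$,
\[
|I(r^mF)|\lesssim\|F\|_{L^k(\Gamma)}\Big(\int_0^by^{3-(2-m)k'}dy\Big)^{1/k'},\qquad\frac1k+\frac1{k'}=1 .
\]
The integral is finite if $m=1$ and $k>\frac43$, or if $m=0$ and $k>2$.

Let $d=r(f-\tilde f)$. By \eqref{duh} and the first case, with $k=p/(\alpha+1)$, $d$ is bounded on $\Gamma$. Also $|d|\lesssim I(F|d|)$ with $F=|f|^\alpha+|\tilde f|^\alpha$. If $d$ vanishes on $\Gamma\cap\{t<t_0\}$, the second case gives
\[
\|d\|_{L^\infty(\Gamma\cap\{t<t_1\})}\le C_b\|F\|_{L^{p/\alpha}(\Gamma\cap\{t_0<t<t_1\})}\,\|d\|_{L^\infty(\Gamma\cap\{t<t_1\})}.
\]
The factor in front of the last norm is less than $1$ when $t_1-t_0$ is small, uniformly in $t_0$. So $d=0$ on $\Gamma$ after finitely many steps.
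\end{proof}

\section{Typical properties of the data and of the solutions}\label{s4}

We now prove Theorem \ref{th1}. Let $B$ be the random profile \eqref{B}. Since $\alpha<3$, the interval of values of $\nu$ in Theorem \ref{th3} is not empty. So by Lemma \ref{profile} the solution $f=z_B+g$ exists almost surely, and $z_B(t)=L(t)(f_0,f_1)$.

\subsection{Integrability and localization}

Apply Lemma \ref{free} with $\nu$ arbitrarily close to $\frac12$. This gives (ii), (v) and the localization of the free wave in (iii). It also shows that $f\in L^p_{\rm loc}$ for all $p<6$, as $g$ is bounded.

The functions $\jb r^{-1}$, $\jb r^{-6}$ and $\nabla\jb r^{-6}$ are in $L^4(\R^3)$. By H\"older's inequality, $L^4\times W^{-1,4}$ embeds continuously in $L^2_{-1}\times H^{-2}_{-6}$. With Proposition \ref{unique}, this proves (i).

For $p\ge4$, the bounds $|g|\lesssim\Omega\le2\jb r^{-1}$ give $\jb r^{p-4}|g|^p\lesssim\Omega^4\lesssim\jb r^{-4}$. This is integrable on $\R^3$. Moreover, by \eqref{pen},
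\[
\iint\Omega^4r^2\,dr\,dt=\iint\sin^2R\,dR\,dT<\infty .
\]
This completes (iii).

\subsection{Spaces that do not contain the data}

At $R=2\arctan r$, the variable $f_0(r)$ is a centered Gaussian of variance
\[
\sigma(r)^2=\frac{c_0^2}{r^2}\sum_{n\ge1}\frac{\sin^2nR}{n^2}=\frac{c_0^2\,R(\pi-R)}{2r^2}.
\]
So $\sigma(r)$ is comparable to $r^{-1/2}$ for $r\le1$ and to $r^{-3/2}$ for $r\ge1$. In particular $\int_{\R^3}\sigma^p=\infty$ for $p=2$ and for $p=6$.

For these two exponents we use the argument of Jeulin's lemma \cite{Je}. Suppose that an event $\mathcal A=\{\int|f_0|^p\le n\}$ has positive probability. Choose $b>0$ with $\mathbb P(|h_1|<b)\le\frac12\mathbb P(\mathcal A)$. As $f_0(r)/\sigma(r)$ has the law of $h_1$,
\[
\mathbb E\big(1_{\mathcal A}|f_0(r)|^p\big)\ge\tfrac12\mathbb P(\mathcal A)\,b^p\sigma(r)^p\qquad\text{for all }r>0.
\]
Integrating over $\R^3$ gives $n\ge\infty$, which is absurd. So almost surely $f_0$ is neither in $L^2$ nor in $L^6$. Since $f_0\in L^4$, interpolation excludes every $p\le2$ and every $p\in[6,\infty]$ as well. This proves (iv), and Theorem \ref{th1}. \qed

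\section{Scattering}\label{s5}

The limit $t\to+\infty$ corresponds to the side $T+R=\pi$ of $\Tri$. As $V$ is $C^1$ up to that side, the asymptotic profile can be read from its trace.

\begin{definition}
For $|\theta|\le\pi$, set $B_+(\theta)=-V\big(\frac{\pi+\theta}2,\frac{\pi-\theta}2\big)$. Since $V$ vanishes where $s=0$, we have $B_+(\pm\pi)=0$. So $B_+$ extends to a $2\pi$-periodic Lipschitz function.
\end{definition}

\begin{proof}[Proof of \eqref{scat}]
We have
\[
r\,(f-z_{B+B_+})=V(T,R)-B_+(T+R)+B_+(T-R).
\]
The right side is Lipschitz on $\Tri$, and vanishes on the two sides $R=0$ and $T+R=\pi$. Hence
\[
|f-z_{B+B_+}|\lesssim\frac{\min(R,\pi-T-R)}r .
\]
If $r\le t/2$, we use $R=\int_{t-r}^{t+r}\frac{dy}{1+y^2}\le8r/t^2$. If $r\ge t/2$, we use $\pi-T-R=2\arctan\frac1{t+r}\le\frac2{t+r}$. In both cases the quotient is $O((t+r)^{-2})$. Negative times follow by time reversal. This completes the proof of Theorem \ref{th3}.
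\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $f_{\pm\infty}$ be the Cauchy data of $z_{B+B_\pm}$. By Lemma \ref{free}, they lie in $L^p\times W^{-1,p}$ for $2<p<6$, like $(f_0,f_1)$. For $q>\frac32$, the $L^q(\R^3)$ norm of $(|t|+r)^{-2}$ is $C_q|t|^{3/q-2}$, so the result follows from \eqref{scat}.
\end{proof}

\end{document}
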